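\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{font=\normalfont,label=(\roman*)}

\newtheorem{thmintro}{Theorem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\A}{\mathcal A}
\newcommand*{\Hi}{\mathcal H}
\newcommand*{\Bd}{\mathcal L}
\newcommand*{\C}{\mathbb C}
\newcommand*{\T}{\mathbb T}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\cstar}{\texorpdfstring{$C^*$\nobreakdash-\hspace{0pt}}{C*-}}
\newcommand*{\fullalg}[1]{C^*_{\mathrm{max}}(#1)}
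\newcommand*{\redalg}[1]{C^*_{\mathrm{red}}(#1)}
\newcommand*{\omin}{\otimes_{\mathrm{min}}}
\newcommand*{\omax}{\otimes_{\mathrm{max}}}
\newcommand*{\braket}[2]{\langle #1\mid #2\rangle}

\begin{document}

\title[Nuclearity for Fell bundles over inverse semigroups]{A short proof of weak containment and nuclearity for Fell bundles over inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss and Mart\'inez proved that the full and reduced cross-sectional \cstar{}algebras of a Fell bundle over an inverse semigroup agree if the bundle has the approximation property, and that they are nuclear if the unit fibre is nuclear as well. We obtain both statements from a single estimate for positive functionals. The proof needs neither an absorption principle nor tensor products of Fell bundles, and it makes no assumption of saturation, separability or Hausdorffness.
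\end{abstract}

\maketitle

\section{Introduction}

A \cstar{}algebra is \emph{nuclear} when its maximal and minimal tensor products with any other \cstar{}algebra coincide. For an algebra built from a dynamical system, one expects nuclearity as soon as the coefficients are nuclear and the dynamics is amenable. \emph{Fell bundles over inverse semigroups} \cite{Exel11} are a very general setting for this principle. They include twisted and partial actions of discrete groups, as well as Fell bundles over \'etale groupoids that need not be Hausdorff.

The appropriate form of amenability is the \emph{approximation property}. Exel \cite{Exel97} introduced it for bundles over discrete groups and showed that it implies \emph{weak containment}, that is, equality of the full and reduced cross-sectional algebras. Abadie \cite{Abadie} used tensor products of Fell bundles to deduce nuclearity when the unit fibre is nuclear. Takeishi \cite{Takeishi} and Kranz \cite{Kranz} obtained results of this kind over Hausdorff \'etale groupoids. Buss and Mart\'inez \cite{BM} then extended the approximation property to inverse semigroups and proved the following theorem, of which we give a new proof.

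\begin{thmintro}[cf.\ Theorems~\ref{thm:wc} and~\ref{thm:nuclear}]\label{intro:main}
Let $\A=(A_s)_{s\in S}$ be a Fell bundle with the approximation property over a unital inverse semigroup. Then the regular representation $\Lambda\colon\fullalg\A\to\redalg\A$ is an isomorphism. If $A_1$ is nuclear, then so is $\fullalg\A\cong\redalg\A$.
\end{thmintro}

The proof in \cite{BM} first develops a version of Fell's absorption principle, and uses it to construct completely positive maps on $\redalg\A$. It then builds Fell bundles $\A\omin B$ and $\A\omax B$, computes their cross-sectional algebras, and transfers the approximation property to them. The recent exactness theorem of Gao and Kranz \cite{GK} draws on the same machinery. We replace all of these steps by the next statement, in which $\pi$ is extended normally to the bidual.

\begin{thmintro}[cf.\ Theorem~\ref{thm:key}]\label{intro:key}
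Suppose that $\A$ has the approximation property. Let $\pi$ and $\rho$ be commuting nondegenerate representations of $\fullalg\A$ and of a \cstar{}algebra $B$. If $\pi\times\rho$ is contractive for the minimal norm on $A_1''\odot B$, then it factors through $\redalg\A\omin B$.
\end{thmintro}

The hypothesis on $\pi\times\rho$ always holds if $B=\C$ or if $A_1$ is nuclear, and these two cases give Theorem~\ref{intro:main}. To prove Theorem~\ref{intro:key} we observe that the sums in the approximation property involve only a \emph{finite} matrix of Fourier coefficients. This matrix is positive, so it is controlled by its diagonal, and the diagonal is given by the canonical expectation of $\redalg\A$. The resulting bound grows with the size of the matrix. This does no harm, because a bounded positive functional attains its norm at the unit.

The model for the argument is the classical fact that a finitely supported positive definite function on a discrete group defines a positive functional on the reduced group algebra; see \cite[Chapter~2]{BO}. Versions with coefficients underlie the multiplier approach to nuclearity in \cite{MSTT,He}. For $B=\C$ our functionals are coefficients of the maps in \cite[Lemma~6.1]{BM}, which go back to \cite{Exel97}. What is new here is the direct proof of their positivity and continuity, carried out for all $B$ at once.

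Apart from the definitions of the two algebras and basic facts on tensor products, the proof of Theorem~\ref{intro:main} has one outside ingredient. It is the standard theorem that nuclear \cstar{}algebras have semidiscrete biduals, and we apply it only to $A_1$. Some input of this kind is to be expected, since Theorem~\ref{intro:main} itself implies that nuclearity passes to quotients (see Example~\ref{ex:quotient} and Remark~\ref{rem:tensor}).

Section~\ref{sec:pre} fixes notation and proves the two lemmas we need. Section~\ref{sec:ap} contains the proof of Theorem~\ref{intro:key}. In Section~\ref{sec:nuclear} we deduce Theorem~\ref{intro:main}, and also recover the theorem of Gao and Kranz.

\textbf{Conventions:} $S$ is an inverse semigroup with unit $1$, and $E$ is its set of idempotents. Inner products are linear in the second variable, $\odot$ is the algebraic tensor product, and c.c.p.\ means contractive and completely positive. For maps $\pi,\rho$ into $\Bd(\Hi)$ with commuting ranges we put $(\pi\times\rho)(a\otimes b)=\pi(a)\rho(b)$. A representation and its normal extension to the bidual are denoted by the same letter.

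\section{Preliminaries}\label{sec:pre}

We recall the objects in Theorem~\ref{intro:main}, following \cite{Exel11,BEM,BM}.

\subsection{Fell bundles and their cross-sectional \cstar{}algebras}
The idempotents of $S$ are self-adjoint and commute with each other. We write $s\le t$ if $s=te$ for some $e\in E$ or, equivalently, if $s=ft$ for some $f\in E$. This partial order is preserved by products and by the involution.

A \emph{Fell bundle} $\A=(A_s)_{s\in S}$ is a family of Banach spaces with multiplications $A_s\times A_t\to A_{st}$, involutions $A_s\to A_{s^*}$ and isometric inclusions $A_s\subseteq A_t$ for $s\le t$, subject to the \cstar{}algebraic axioms of \cite{Exel11}. The bundle need not be saturated. As in \cite[Remark~2.9]{BM}, the inclusions are part of the data.

The finitely supported sections form a $^*$-algebra $C_c(\A)=\bigoplus_sA_s\delta_s$. The \emph{full cross-sectional algebra} $\fullalg\A$ is its enveloping \cstar{}algebra under the relations $a\delta_s=a\delta_t$ for $s\le t$ and $a\in A_s$. The fibres embed isometrically into $\fullalg\A$ (see \cite{Exel11,BEM}), so we regard them as closed subspaces with dense linear span that satisfy
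\[
A_sA_t\subseteq A_{st},\qquad A_s^*=A_{s^*},\qquad A_s\subseteq A_t\quad\text{if }s\le t.
\]
Likewise, we identify $A_s''$ with the weak$^*$ closure of $A_s$ in $\fullalg\A''$. The algebra $A_1''$ contains the unit of $\fullalg\A''$.

For $e\in E$ the fibre $A_e$ is an ideal of $A_1$, so the unit $1_e$ of $A_e''$ is a central projection of $A_1''$. For $s\in S$ we put
\[
E_s=\{e\in E: e\le s\},\qquad 1_s=\bigvee_{e\in E_s}1_e .
\]
Thus $1_s$ is the central projection of $A_1''$ that belongs to the ideal generated by the $A_e$ with $e\in E_s$.

The formula $P(a\delta_s)=a1_s$ defines the \emph{canonical weak expectation} $P\colon C_c(\A'')\to A_1''$, where $\A''=(A_s'')_{s\in S}$. Its values lie in $A_1''$ because $A_sA_e\subseteq A_e$ for $e\in E_s$. Let $\ell^2(\A'')$ be the Hilbert $A_1''$-module obtained from $C_c(\A'')$ and the form $P(x^*y)$. Left multiplication on this module is the \emph{regular representation} $\Lambda$ of $\fullalg\A$, and its image is the \emph{reduced cross-sectional algebra} $\redalg\A$. Taking the coefficient at the unit vector $1\delta_1$ gives a c.c.p.\ map
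\begin{equation}\label{eq:P}
P\colon\redalg\A\to A_1'',\qquad P(\Lambda(a))=a1_s\quad\text{for }a\in A_s.
\end{equation}
This is all we shall use about the reduced norm.

\subsection{The central projections}
The next lemma contains all the inverse semigroup theory in the proof. Part~(ii) also appears in \cite[Proposition~2.17]{BM}.

\begin{lemma}\label{lem:proj}
Let $s,t\in S$ and $e\in E$.
\begin{enumerate}
\item $1_{s^*}=1_s$, $\;1_s1_t\le 1_{st}$ and $1_{se}=1_s1_e$.
\item $1_{st}\,a=a\,1_{ts}$ for all $a\in A_s$.
\item For all $s_1,\dots,s_n\in S$, the matrix $[1_{s_js_k^*}]_{j,k}\in M_n(A_1'')$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $f\in E$ we have $A_eA_f\subseteq A_{ef}\subseteq A_e\cap A_f$, so $1_e1_f=1_{ef}$. Now take suprema, using $E_{s^*}=E_s$, $E_sE_t\subseteq E_{st}$ and $E_{se}=E_se$. For the last equality, note that $f\in E_{se}$ satisfies $f=fe$ and $f\le s$.

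(ii) Let $f\in E_{ts}$ and $b\in A_f$. Then $(ab)(ab)^*\in A_{sfs^*}$ and $sfs^*\le stss^*\le st$. Hence $1_{st}ab=ab$. As $f$ and $b$ are arbitrary, $a1_{ts}=1_{st}a1_{ts}$. The same identity for $(a^*,s^*,t^*)$ gives $1_{st}a=1_{st}a1_{ts}$ after taking adjoints.

(iii) Let $\chi$ be a character of the centre of $A_1''$, and write $j\sim k$ if $\chi(1_{s_js_k^*})=1$. By~(i) this relation is symmetric. It is also transitive, since $1_{rs^*}1_{st^*}\le 1_{rs^*st^*}\le1_{rt^*}$ for all $r,s,t\in S$. After reordering the indices, $[\chi(1_{s_js_k^*})]$ is therefore a direct sum of all-ones matrices and a zero matrix. So it is positive for every $\chi$.
\end{proof}

\subsection{Biduals of nuclear \cstar{}algebras}
If $A$ is nuclear, then $A''$ is \emph{semidiscrete}: there are c.c.p.\ maps $\alpha_k\colon A''\to M_{n_k}(\C)$ and $\beta_k\colon M_{n_k}(\C)\to A''$ with $\beta_k\alpha_k(a)\to a$ weak$^*$ for all $a\in A''$. This is due to Connes \cite{Connes} and Choi and Effros \cite{CE}; see \cite[Section~9.3]{BO}. We use it through the following observation of Effros and Lance \cite{EL}.

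\begin{lemma}\label{lem:semidiscrete}
Let $A$ be nuclear, and let $\pi$ and $\rho$ be commuting representations of $A$ and $B$. Then $\pi\times\rho$ is contractive for the minimal norm on $A''\odot B$.
\end{lemma}

\begin{proof}
The map $\pi\beta_k\times\rho$ is c.c.p.\ on $M_{n_k}(\C)\omax B=M_{n_k}(\C)\omin B$. So the maps $(\pi\beta_k\times\rho)\circ(\alpha_k\otimes\id)$ are contractive for the minimal norm. They converge pointwise to $\pi\times\rho$ in the weak operator topology.
\end{proof}

\section{The approximation property}\label{sec:ap}

In this section we prove Theorem~\ref{intro:key}. We first recall \cite[Definition~4.4]{BM}.

\begin{definition}\label{def:ap}
A Fell bundle $\A$ has the \emph{approximation property} if there is a net of finitely supported functions $\xi_i\colon S\to A_1$, with $\xi_i(s)\in A_{ss^*}$, such that
\begin{enumerate}
\item $K\coloneqq\sup_i\big\|\sum_{p,t\in S}\xi_i(p)^*\xi_i(t)1_{pt^*}\big\|<\infty$;
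\item $\sum_{p,t\in S}1_{p(st)^*}\,\xi_i(p)^*a\,\xi_i(t)\to a$ in norm, for all $s\in S$ and $a\in A_s$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:key}
Let $\A$ have the approximation property, and let $\pi$ and $\rho$ be commuting nondegenerate representations on $\Hi$ of $\fullalg\A$ and of a \cstar{}algebra $B$. Suppose that $\pi\times\rho$ is contractive for the minimal norm on $A_1''\odot B$. Then there is a representation $\tau$ of $\redalg\A\omin B$ such that $\pi\times\rho=\tau\circ(\Lambda\otimes\id)$ on $\fullalg\A\odot B$.
\end{theorem}

\begin{proof}
Let $D$ and $R$ be the algebras obtained by adjoining a new unit to $C_c(\A)\odot B$ and to $\redalg\A\omin B$, respectively. Then $D$ maps onto a dense $^*$-subalgebra of $R$, and we write $\|x\|$ for the norm in $R$ of the image of $x\in D$. Let $\sigma\colon D\to\Bd(\Hi)$ be the unital $^*$-homomorphism given by $\pi\times\rho$. It suffices to show that $\sigma$ is bounded for $\|\cdot\|$.

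Each $x\in D$ is uniquely a finite sum $\sum_sx_s$ with $x_s\in A_s\delta_s\odot B$, where we allow $x_1$ to include a multiple of the unit. Put $z_s=\pi(1_s)$, and define the \emph{Fourier coefficients} of $x$ by
\[
T_g(x)=\sum_{s\in S}z_{sg^*}\,\sigma(x_s),\qquad g\in S.
\]
Fix a unit vector $v\in\Hi$ and an index $i$. Let $F$ be the support of $\xi_i$, put $v_t=\pi(\xi_i(t))v$, and consider the linear functional
\[
\varphi_i(x)=\sum_{p,t\in F}\braket{v_p}{T_{pt^*}(x)v_t},\qquad x\in D.
\]
Since $1_{stp^*}=1_{p(st)^*}$ is central in $A_1''$, the two conditions in Definition~\ref{def:ap} give
\begin{equation}\label{eq:ap}
|\varphi_i(1)|\le K,\qquad \lim_i\varphi_i(x)=\braket{v}{\sigma(x)v}\quad\text{for }x\in C_c(\A)\odot B.
\end{equation}

\emph{Positivity.} Lemma~\ref{lem:proj}(ii) gives $z_{r^*g}\,\sigma(x_r)^*=\sigma(x_r)^*z_{gr^*}$ for all $r,g\in S$. Hence
\[
T_{pt^*}(x^*x)=\sum_{r,s}z_{r^*stp^*}\,\sigma(x_r)^*\sigma(x_s)=\sum_{r,s}\sigma(x_r)^*\,z_{(rp)(st)^*}\,\sigma(x_s).
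\]
The matrix $[z_{(rp)(st)^*}]$, with rows indexed by the pairs $(r,p)$ and columns by the pairs $(s,t)$, is positive by Lemma~\ref{lem:proj}(iii). Therefore
\begin{equation}\label{eq:pos}
\big[T_{pt^*}(x^*x)\big]_{p,t\in F}\ge0 ,
\end{equation}
and in particular $\varphi_i(x^*x)\ge0$ for all $x\in D$.

\emph{Continuity.} For $a\in A_s$ and $b\in B$, Lemma~\ref{lem:proj}(ii) and \eqref{eq:P} give
\[
T_1(a\delta_s\otimes b)=\pi(a1_s)\rho(b)=(\pi\times\rho)\big(P(\Lambda(a))\otimes b\big).
\]
The map $P\otimes\id\colon\redalg\A\omin B\to A_1''\omin B$ is contractive. By the hypothesis on $\pi\times\rho$, it follows that $T_1$ is contractive on $C_c(\A)\odot B$, and hence bounded on $D$. By Lemma~\ref{lem:proj}(i), the diagonal entries in \eqref{eq:pos} are $T_{tt^*}(x^*x)=z_{tt^*}T_1(x^*x)$. The norm of a positive operator matrix is at most the sum of the norms of its diagonal entries, so
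\[
\varphi_i(x^*x)\le c_i\|x\|^2,\qquad\text{where } c_i=|F|\,\|T_1\|\sum_{t\in F}\|v_t\|^2 .
\]

\emph{Conclusion.} By the Cauchy--Schwarz inequality,
\[
|\varphi_i(x)|^2\le\varphi_i(1)\,\varphi_i(x^*x)\le Kc_i\|x\|^2 .
\]
Thus $\varphi_i$ induces a bounded positive functional on the unital \cstar{}algebra $R$. Its norm is then $\varphi_i(1)\le K$, whatever the value of $c_i$. For $x\in C_c(\A)\odot B$, \eqref{eq:ap} now yields
\[
\|\sigma(x)v\|^2=\lim_i\varphi_i(x^*x)\le K\|x\|^2 .
\]
Since $v$ was an arbitrary unit vector, $\sigma$ is bounded.
\end{proof}

\begin{remark}
The proof works unchanged if the $\xi_i$ take values in $A_1''$ and the convergence in Definition~\ref{def:ap}(ii) is only weak$^*$. All the results below therefore hold under this weaker assumption. For weak containment this was noted in \cite[Remark~6.4]{BM}.
\end{remark}

\section{Weak containment and nuclearity}\label{sec:nuclear}

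We now obtain \cite[Theorems~6.2 and~6.7]{BM}, and with them Theorem~\ref{intro:main}, by choosing $\pi$ and $\rho$ suitably.

\begin{theorem}\label{thm:wc}
If $\A$ has the approximation property, then $\Lambda\colon\fullalg\A\to\redalg\A$ is an isomorphism.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:key} with $B=\C$ and $\pi$ faithful. Then $\pi=\tau\circ\Lambda$, so $\Lambda$ is injective.
\end{proof}

\begin{theorem}\label{thm:nuclear}
Let $\A$ be a Fell bundle over $S$.
\begin{enumerate}
\item If $\A$ has the approximation property and $A_1$ is nuclear, then $\fullalg\A\cong\redalg\A$ is nuclear.
\item If $\fullalg\A$ or $\redalg\A$ is nuclear, then $A_1$ is nuclear.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $B$ be a \cstar{}algebra. A faithful nondegenerate representation of $\fullalg\A\omax B$ has the form $\pi\times\rho$ for commuting nondegenerate representations $\pi$ and $\rho$. By Lemma~\ref{lem:semidiscrete} and Theorem~\ref{thm:key}, it factors through the composite
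\[
\fullalg\A\omax B\longrightarrow\fullalg\A\omin B\longrightarrow\redalg\A\omin B .
\]
So the first arrow is injective, and $\fullalg\A$ is nuclear. The isomorphism with $\redalg\A$ is Theorem~\ref{thm:wc}.

(ii) Let $C$ be the algebra assumed to be nuclear. By \eqref{eq:P} there is a c.c.p.\ map $Q\colon C\to A_1''$ that is the identity on $A_1$. If $\pi$ and $\rho$ are commuting representations of $A_1$ and $B$, then $\pi Q\times\rho$ is contractive on $C\omax B=C\omin B$. Its restriction to $A_1\omin B$ extends $\pi\times\rho$. Hence $A_1\omax B=A_1\omin B$.
\end{proof}

This completes the proof of Theorem~\ref{intro:main}. A third choice of $\pi$ and $\rho$ gives the following result, which is the substantial direction of \cite[Theorem~A]{GK} when $\A$ is saturated.

\begin{corollary}
If $\A$ has the approximation property and $A_1$ is exact, then $\redalg\A$ is exact.
\end{corollary}

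\begin{proof}
Write $C=\redalg\A\cong\fullalg\A$, and let $J$ be an ideal of a \cstar{}algebra $B$. A faithful nondegenerate representation of $(C\omin B)/(C\omin J)$ has the form $\pi\times\rho$, with $\rho$ a representation of $B/J$. We must show that it is continuous on $C\omin(B/J)$.

Since $A_1$ is exact, $\pi\times\rho$ is continuous on $A_1\omin(B/J)$, and so extends normally to the bidual of this algebra. By Kirchberg's theorem that exact algebras are locally reflexive, the canonical map $A_1''\odot(B/J)\to(A_1\omin(B/J))''$ is contractive for the minimal norm \cite[Chapter~9]{BO}. Hence Theorem~\ref{thm:key} applies.
\end{proof}

We finish with an example that explains the role of Lemma~\ref{lem:semidiscrete}. It is a variant of the bundles over a group with a zero considered in \cite[Section~4]{BM}.

\begin{example}\label{ex:quotient}
Let $J$ be an ideal of a unital \cstar{}algebra $A$. Let $G$ be the infinite cyclic group with generator $u$, and let $S=G\sqcup\{0\}$, where $0$ is a zero element. Put $A_g=A$ for $g\in G$ and $A_0=J$, with the operations of $A$. Then $1_s=1_0$ for all $s\ne1$. Define scalar functions by
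\[
\xi_k(u^n)=\begin{cases}(2k)^{-1/2}+k^{-1}&\text{if }1\le n\le k,\\ -(2k)^{-1/2}&\text{if }k<n\le 2k,\end{cases}
\]
and $\xi_k=0$ elsewhere. They satisfy $\sum_t\xi_k(t)=1$ and $\sum_t\xi_k(gt)\xi_k(t)\to1$ for $g\in G$. The sum in Definition~\ref{def:ap}(ii) equals $a$ for $a\in A_0$, and it equals
\[
1_0\,a+\Big(\sum_t\xi_k(gt)\xi_k(t)\Big)(1-1_0)\,a
\]
for $a\in A_g$. Condition~(i) follows on taking $g=1$ and $a=1$. So $\A$ has the approximation property.

A nondegenerate representation of $\A$ consists of a unital representation of $A$ and a commuting unitary $u$ with $(u-1)J=0$. Therefore
\[
\fullalg\A=C(\T,A)/C_0(\T\setminus\{1\},J),
\]
and this algebra contains $C_0(\T\setminus\{1\},A/J)$ as an ideal. By elementary arguments, nuclearity passes to ideals and to c.c.p.\ retracts. Hence Theorem~\ref{intro:main} implies that $A/J$ is nuclear whenever $A$ is. The standard proof of this fact rests on the theorem quoted before Lemma~\ref{lem:semidiscrete}; see \cite[Section~9.4]{BO}.
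\end{example}

\begin{remark}\label{rem:tensor}
The same issue enters \cite{BM} through the isomorphism $\redalg\A\omin B\cong\redalg{\A\omin B}$ of its Proposition~5.9, which needs a hypothesis on $A_1$. To see this, take $\A$ as in Example~\ref{ex:quotient}, $B$ unital and $y\in A\odot B$. The bundle $\A\omin B$ is the same example for the pair $J\omin B\subseteq A\omin B$. By Theorem~\ref{thm:wc}, the norms of $\frac12(u-1)y$ on the two sides are the norms of $y$ in
\[
(A/J)\omin B\qquad\text{and}\qquad(A\omin B)/(J\omin B).
\]
These norms differ for some $y$ when $A=B=\fullalg{\mathbb F_2}$ and $A/J=\redalg{\mathbb F_2}$ \cite{Wassermann}. The proof of Theorem~\ref{intro:main} given above does not use that isomorphism.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abadie}
F.~Abadie, \emph{Tensor products of Fell bundles over discrete groups}, arXiv:funct-an/9712006.

\bibitem{BO}
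N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics, vol.~88, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{BEM}
A.~Buss, R.~Exel and R.~Meyer, \emph{Reduced $C^*$-algebras of Fell bundles over inverse semigroups}, Israel J. Math. \textbf{220} (2017), 225--274.

\bibitem{BM}
A.~Buss and D.~Mart\'inez, \emph{Approximation properties of Fell bundles over inverse semigroups and non-Hausdorff groupoids}, Adv. Math. \textbf{431} (2023), 109251. References are to the arXiv version, arXiv:2302.14466.

\bibitem{CE}
M.-D. Choi and E.~G. Effros, \emph{Nuclear $C^*$-algebras and injectivity: the general case}, Indiana Univ. Math. J. \textbf{26} (1977), 443--446.

\bibitem{Connes}
A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{EL}
E.~G. Effros and E.~C. Lance, \emph{Tensor products of operator algebras}, Adv. Math. \textbf{25} (1977), 1--34.

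\bibitem{Exel97}
R.~Exel, \emph{Amenability for Fell bundles}, J. Reine Angew. Math. \textbf{492} (1997), 41--73.

\bibitem{Exel11}
R.~Exel, \emph{Noncommutative Cartan subalgebras of $C^*$-algebras}, New York J. Math. \textbf{17} (2011), 331--382.

\bibitem{GK}
C.~Gao and J.~Kranz, \emph{Exactness and Fell bundles with the approximation property over inverse semigroups}, arXiv:2601.07572.

\bibitem{He}
W.~He, \emph{Herz--Schur multipliers of Fell bundles}, arXiv:2001.07051.

\bibitem{Kranz}
J.~Kranz, \emph{Amenability for actions of \'etale groupoids on $C^*$-algebras and Fell bundles}, arXiv:2209.04325.

\bibitem{MSTT}
A.~McKee, A.~Skalski, I.~G. Todorov and L.~Turowska, \emph{Positive Herz--Schur multipliers and approximation properties of crossed products}, arXiv:1705.03300.

\bibitem{Takeishi}
T.~Takeishi, \emph{On nuclearity of $C^*$-algebras of Fell bundles over \'etale groupoids}, arXiv:1301.6883.

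\bibitem{Wassermann}
S.~Wassermann, \emph{On tensor products of certain group $C^*$-algebras}, J. Funct. Anal. \textbf{23} (1976), 239--254.

\end{thebibliography}

\end{document}
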